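\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title[Degree thresholds for tiling $r$-graphs]{Minimum $d$-degree thresholds for tiling complete $r$-partite $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete $r$-partite $r$-uniform hypergraph. For $r=3$, Han, Zang and Zhao found the asymptotic minimum vertex degree that forces a perfect $K$-tiling. We extend their theorem to minimum $d$-degree for all $r\ge3$ and all $1\le d<r$. The threshold is the maximum of an explicit space term, an explicit divisibility term and, if $K$ has no part of size one, a covering constant $c_{r,d}<1/2$ that does not depend on $K$. In particular, the threshold is explicit whenever $K$ has a part of size one, or its part sizes have a common factor, or they all have the same parity. The main step is a sharp tail inequality for weighted sums of order statistics of independent random variables. We deduce it from a theorem of Vlassis and Thomas and a new bound on the volume of caps of a simplex.
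\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} $H$ is a family of $r$-element subsets, called edges, of a vertex set $V(H)$. For $1\le d<r$, the \emph{minimum $d$-degree} $\delta_d(H)$ is the largest integer $t$ such that every set of $d$ vertices lies in at least $t$ edges. A \emph{perfect $F$-tiling} of $H$ is a family of copies of an $r$-graph $F$ in $H$ whose vertex sets partition $V(H)$. For $n$ divisible by $|V(F)|$, let $t_d(n,F)$ be the least $t$ such that $\delta_d(H)\ge t$ forces a perfect $F$-tiling in every $n$-vertex $r$-graph $H$.

For graphs, K\"uhn and Osthus \cite{KO} found $t_1(n,F)$ up to an additive constant. For hypergraphs, the basic case is the complete $r$-partite $r$-graph $K=K_{a_1,\dots,a_r}$ with parts of sizes $a_1\le\dots\le a_r$. Mycroft \cite{My} determined $t_{r-1}(n,K)$ asymptotically, and Gao, Han and Zhao \cite{GHZ} improved the error term. In response to a question of Mycroft, Han, Zang and Zhao \cite{HZZ} determined $t_1(n,K)$ asymptotically for $r=3$. They also described $r-d$ space barriers for general $r$ and $d$, and remarked that their method might reach $d=r-2$ but that the general vertex degree problem would need new ideas. Lang \cite{Lang} later proved that every tiling threshold is the maximum of a space, a divisibility and a covering threshold. He used this to recover the result of \cite{My} and to extend that of \cite{HZZ}.

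When $K$ is a single edge, Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} reduced the problem to a tail inequality for sums of independent random variables. That inequality, a sharp form of Feige's conjecture, was proved in 2026 by Fu, Han, Wang, Yan, Zhang and Zhou \cite{Fu}; see also Nie and Wei \cite{NW}, the stronger results in \cite{CSW,Ling}, and the exposition \cite{MS}. This settles perfect matchings for all $r$ and $d$, and it gives the space threshold when all parts of $K$ have the same size. As far as we know, the space threshold for general $K$ was not known for any pair $(r,d)$ with $d\le r-3$. In this paper we determine the space and divisibility thresholds for all $K$, $r$ and $d$.

Let $\ell=r-d$, $k=a_1+\dots+a_r$ and $g=\gcd(a_2-a_1,\dots,a_r-a_{r-1})$, so that $g=0$ if all parts have the same size. The \emph{space term} is
\[
s_d(K):=\max_{1\le j\le \ell}\ \PP\left(\Bin\left(\ell,\frac{a_1+\dots+a_j}{k}\right)\ge j\right).
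\]
For a prime $p$, let
\[
\beta_{r,d}(p):=\sup_{Y,\,b}\ \min_{y_1,\dots,y_d\in\operatorname{supp}Y}\PP(y_1+\dots+y_d+Y_1+\dots+Y_\ell=b).
\]
Here $b\in\ZZ_p$, the random variable $Y$ takes values in $\ZZ_p$ and has at least two points in its support, and $Y_1,\dots,Y_\ell$ are independent copies of $Y$. This is a polynomial optimization problem in $p$ real variables. The \emph{divisibility term} is
\begin{equation}\label{eq:f}
f_d(K):=\begin{cases}
0,&\text{if $g=1$ and $d\ge2$;}\\
2^{1-r},&\text{if $g=1$ and $d=1$;}\\
\max\{\beta_{r,d}(p): p\text{ prime},\ p\mid g\},&\text{if $\gcd(a_1,\dots,a_r)=1$ and $g\ge3$ is odd;}\\
1/2,&\text{if $\gcd(a_1,\dots,a_r)>1$ or $g$ is even.}
\end{cases}
\end{equation}
The \emph{link} of a set $S$ in $H$ is the family $\{e\setminus S: S\subseteq e\in H\}$. Call a vertex \emph{solitary} if its link is disjoint from the link of every other vertex, and let
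\[
c_{r,d}:=\limsup_{n\to\infty}\ \max\left\{\delta_d(H)\Big/\binom n\ell : H\text{ is an $n$-vertex $r$-graph with a solitary vertex}\right\}.
\]
The \emph{covering term} is $c_d(K):=0$ if $a_1=1$, and $c_d(K):=c_{r,d}$ if $a_1\ge2$.

\begin{theorem}[Main Result]\label{thm:main}
Let $r\ge3$ and $1\le d<r$. For every complete $r$-partite $r$-graph $K$,
\[
t_d(n,K)=\big(\max\{s_d(K),\,f_d(K),\,c_d(K)\}+o(1)\big)\binom n{r-d}.
\]
Moreover, $c_{r,r-1}=0$ and $c_{r,r-2}\le c_{3,1}=6-4\sqrt2$. For $\ell\ge2$ we have $c_{r,d}+c_{r,d}^{\,1-1/\ell}\le1$, and hence $c_{r,d}<1/2$.
\end{theorem}

Thus the coefficient of the threshold is $x=\max\{s_d(K),f_d(K)\}$ in each of the following cases:
\begin{itemize}
\item $a_1=1$;
\item the $a_i$ have a common factor, or all have the same parity;
\item $x+x^{1-1/\ell}\ge1$, which holds in particular if $x\ge1/2$.
\end{itemize}
In the remaining cases the formula involves the single constant $c_{r,d}$, which we bound but do not evaluate in general. The value of $c_{3,1}$ comes from \cite{HZZ}, where it is obtained from a shadow theorem of F\"uredi and Zhao \cite{FZ}.

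For odd $p$ we have $\beta_{3,1}(p)=4/9$ and $\beta_{r,r-1}(p)=1/p$ (see Section~2). So Theorem~\ref{thm:main} contains the main theorem of \cite{HZZ} as well as Mycroft's theorem on complete $r$-partite $r$-graphs. For a new example, take $K=K_{1,3,3,4}$ and $d=1$. The three probabilities in $s_1(K)$ are $331/1331$, $400/1331$ and $343/1331$, and therefore
\[
t_1(n,K_{1,3,3,4})=\left(\frac{400}{1331}+o(1)\right)\binom n3 .
\]
Here the threshold comes from a space barrier that is neither the first nor the last.

The lower bound in Theorem~\ref{thm:main} follows from the constructions in Section~2. For the upper bound we use Lang's theorem. A \emph{homomorphism} $\psi:K\to H$ is a map $V(K)\to V(H)$ that sends edges to edges. Its \emph{index vector} is $\bfi_\psi=(|\psi^{-1}(v)|)_{v\in V(H)}$. Writing $\one$ for the all-ones vector, consider the following properties of $H$.
\begin{itemize}
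\item[(S)] $\one$ is a nonnegative real combination of the vectors $\bfi_\psi$.
\item[(D)] $\one$ is an integer combination of the vectors $\bfi_\psi$.
\item[(C)] For every $v\in V(H)$ there is a homomorphism $\psi$ with $|\psi^{-1}(v)|=1$.
\end{itemize}

\begin{theorem}[{Lang \cite[Theorem 1.1]{Lang}}]\label{thm:lang}
Let $\delta\ge0$. Suppose that for every $\gamma>0$ and all sufficiently large $n\in k\mathbb N$, every $n$-vertex $r$-graph $H$ with $\delta_d(H)\ge(\delta+\gamma)\binom n\ell$ satisfies {\rm(S)}, {\rm(D)} and {\rm(C)}. Then $t_d(n,K)\le(\delta+o(1))\binom n\ell$.
\end{theorem}

We prove one lemma for each property. The first shows that the space barriers of \cite{HZZ} are extremal for all $r$ and $d$.

\begin{lemma}[Fractional Tiling Lemma]\label{lem:frac}
Every $n$-vertex $r$-graph $H$ with $\delta_d(H)>s_d(K)\,n^\ell/\ell!$ satisfies {\rm(S)}.
\end{lemma}

\begin{lemma}[Lattice Lemma]\label{lem:lattice}
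Let $\gamma>0$ and let $n\in k\mathbb N$ be sufficiently large. Every $n$-vertex $r$-graph $H$ with $\delta_d(H)\ge(f_d(K)+\gamma)\binom n\ell$ satisfies {\rm(D)}.
\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $\gamma>0$ and let $n$ be sufficiently large. Every $n$-vertex $r$-graph $H$ with $\delta_d(H)\ge(c_d(K)+\gamma)\binom n\ell$ satisfies {\rm(C)}. Moreover, the assertions about $c_{r,d}$ in Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
By Lemmas~\ref{lem:frac}--\ref{lem:cover}, the hypothesis of Theorem~\ref{thm:lang} holds with $\delta=\max\{s_d(K),f_d(K),c_d(K)\}$.
\end{proof}

Most of the work goes into Lemma~\ref{lem:frac}. As in \cite{AFHRRS}, duality turns it into a question about independent random variables. When the parts of $K$ have different sizes, the ordinary sum is replaced by a sum in which larger values receive smaller weights. We prove the following inequality for such sums.

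\begin{theorem}\label{thm:tail}
Let $0<\tau_1\le\dots\le\tau_{\ell+1}$ have sum $1$, and put $\sigma_j=\tau_1+\dots+\tau_j$. Let $X_1,\dots,X_\ell$ be independent nonnegative random variables with $\EE X_i\le1$, and let $X_{(1)}\ge\dots\ge X_{(\ell)}$ be their decreasing rearrangement. Then
\[
\PP\left(\sum_{i=1}^\ell\tau_iX_{(i)}\ge1\right)\le\max_{1\le j\le\ell}\PP\big(\Bin(\ell,\sigma_j)\ge j\big).
\]
\end{theorem}

The bound is sharp: the $j$th term is attained when each $X_i$ equals $1/\sigma_j$ with probability $\sigma_j$ and $0$ otherwise. Following the proofs of Feige's conjecture in \cite{Fu,NW}, we use a theorem of Vlassis and Thomas \cite{VT} to pass to the volume of a cap of a simplex. For equal weights, bounds of Gr\"unbaum type then suffice. For unequal weights there are $\ell$ competing extremal caps. The new ingredient that handles them is Lemma~\ref{lem:centroid}, a sharp bound on the centroid of a hyperplane section that cuts off a prescribed volume. Its proof combines total positivity with perturbations of the coefficients in a sum of exponential variables. Perturbations of this kind were used for other extremal problems in \cite{RSY,SB}.

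Section~2 contains the constructions. We prove Lemmas~\ref{lem:lattice} and~\ref{lem:cover} in Section~3, and Theorem~\ref{thm:tail} and Lemma~\ref{lem:frac} in Section~4. Section~5 contains some remarks.

\medskip
\noindent\textbf{Notations.}
The symbols $r,d,\ell,k,g$ and $K$ keep the meanings above. Asymptotic notation refers to $n\to\infty$ with these fixed. We write $\one_S$ for the indicator vector of a set $S$, and $\one_v$ for $\one_{\{v\}}$. The vector with $i$ ones, one entry $s$ and $h$ zeros is written $(1^i,s,0^h)$, and $(1^i,0^h)$ is defined similarly.

\section{Extremal examples}

Throughout this section $n\in k\mathbb N$ is large. The first construction is \cite[Construction 5.1]{HZZ}, and the next three extend divisibility barriers from \cite{HZZ,My}.

\begin{construction}[Space Barriers]\label{con:space}
Let $1\le j\le\ell$ and $\sigma=(a_1+\dots+a_j)/k$. Fix a set $A$ of $\sigma n-1$ vertices, and take as edges all $r$-sets with at least $j$ vertices in $A$. The minimum $d$-degree is $(\PP(\Bin(\ell,\sigma)\ge j)+o(1))\binom n\ell$.
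\end{construction}

Every copy of $K$ has at least $j$ parts inside $A$, since otherwise one of its edges would have fewer than $j$ vertices in $A$. So every copy uses at least $\sigma k$ vertices of $A$, and there is no room for $n/k$ disjoint copies.

\begin{construction}[Divisibility Barrier I]\label{con:cliques}
Take two disjoint complete $r$-graphs whose orders are $n/2+O(1)$, sum to $n$, and are not divisible by $k$. The minimum vertex degree is $(2^{1-r}+o(1))\binom n{r-1}$.
\end{construction}

Since $K$ is connected, this $r$-graph has no perfect $K$-tiling.

Given an $n$-set $V$, a labeling $\xi:V\to\ZZ_p$ and $b\in\ZZ_p$, let $H(\xi,b)$ consist of the $r$-sets whose labels sum to $b$. In a copy of $K$ in $H(\xi,b)$, the label is constant on each part, and the $r$ labels of the parts sum to $b$.

\begin{construction}[Divisibility Barrier II]\label{con:parity}
Suppose that $\gcd(a_1,\dots,a_r)>1$ or $g$ is even. Let $q=\gcd(a_1,\dots,a_r)$ if this exceeds $1$, and let $q=2$ otherwise. Choose $\xi:V\to\ZZ_2$ such that $|\xi^{-1}(1)|=n/2+O(1)$ is not divisible by $q$. Then $\delta_d(H(\xi,0))=(1/2+o(1))\binom n\ell$.
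\end{construction}

Each copy of $K$ meets $\xi^{-1}(1)$ in the union of an even number of its parts. The size of this union is divisible by $q$, so there is no perfect $K$-tiling.

\begin{construction}[Divisibility Barrier III]\label{con:modp}
Let $p$ be a prime dividing $g$, and let $Y,b$ be as in the definition of $\beta_{r,d}(p)$. Choose $\xi:V\to\operatorname{supp}Y$ such that each label $y$ is used $\PP(Y=y)n+O(1)$ times and $\sum_v\xi(v)\ne(n/k)a_1b$. The last condition can be met by changing one label. Then
\[
\delta_d(H(\xi,b))=\Big(\min_{y_1,\dots,y_d\in\operatorname{supp}Y}\PP(y_1+\dots+y_d+Y_1+\dots+Y_\ell=b)+o(1)\Big)\binom n\ell .
\]
\end{construction}

All the $a_i$ are congruent modulo $p$, so the labels on each copy of $K$ sum to $a_1b$. Hence there is no perfect $K$-tiling.

\begin{construction}[Covering Barrier]\label{con:cover}
Let $\varepsilon>0$. Take an $r$-graph $G$ on $N\ge n$ vertices with a solitary vertex $v$ and $\delta_d(G)\ge(c_{r,d}-\varepsilon)\binom N\ell$. Let $H$ be the subgraph induced on a uniformly random $n$-set containing $v$.
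\end{construction}

Conditioned on being selected, a given $d$-set has degree less than $(c_{r,d}-2\varepsilon)\binom n\ell$ in $H$ with probability $e^{-\Omega(n)}$. This follows from the bounded differences inequality for sampling without replacement. The expected number of such $d$-sets in $H$ is therefore less than one, so some outcome has $\delta_d(H)\ge(c_{r,d}-2\varepsilon)\binom n\ell$. The vertex $v$ is still solitary in $H$. If $a_1\ge2$, then $v$ lies in no copy of $K$, because two vertices in the same part of a copy have intersecting links.

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Construction~\ref{con:space} gives the term $s_d(K)$, Constructions~\ref{con:cliques}--\ref{con:modp} give $f_d(K)$, and Construction~\ref{con:cover} gives $c_d(K)$.
\end{proof}

We record three facts about $\beta_{r,d}(p)$ for odd $p$. First, taking $b=1$ and a Bernoulli variable $Y$ with mean $1/r$ gives
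\begin{equation}\label{eq:beta}
\beta_{r,1}(p)\ge(1-1/r)^{r-1}\ge2^{1-r}.
\end{equation}
Second, $\beta_{3,1}(p)=4/9$. Indeed, the events $y+Y_1+Y_2=b$ are disjoint for distinct $y$, so a support of size at least three gives at most $1/3$. If the support has size two, then $Y_1+Y_2$ takes three values with probabilities $x^2$, $2x(1-x)$ and $(1-x)^2$, and the second largest of these is at most $4/9$. Third, $\beta_{r,r-1}(p)=1/p$. In this case the minimum is positive only if the $(r-1)$-fold sumset of the support is no larger than the support. By the Cauchy--Davenport theorem the support is then $\ZZ_p$, and the uniform distribution is optimal.

\section{Proofs of the Lattice Lemma and the Covering Lemma}

By double counting, $\delta_d(H)\ge x\binom n\ell$ implies $\delta_1(H)\ge x\binom{n-1}{r-1}$. In the next proof we follow Keevash and Mycroft \cite{KM} in looking for the vectors $\one_u-\one_v$ in a lattice of index vectors.

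\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Let $V=V(H)$. Let $L\subseteq\ZZ^V$ be the lattice generated by the vectors $\bfi_\psi$, and let $Z\subseteq\ZZ^V$ consist of the vectors with coordinate sum zero. Since $\one-(n/k)\bfi_\psi\in Z$ for every $\psi$, it suffices to show that $Z\subseteq L$.

First suppose that $\gcd(a_1,\dots,a_r)>1$ or $g$ is even. Then $\delta_1(H)\ge(1/2+\gamma)\binom{n-1}{r-1}$, so the links of any two vertices $u,v$ share an $(r-1)$-set $S$. Map the first part of $K$ to $u$ and the other parts to the vertices of $S$, one part to each vertex. This is a homomorphism, and it remains one if one vertex of the first part is sent to $v$ instead. Hence $\one_u-\one_v\in L$, and so $Z\subseteq L$.

Now suppose that $\gcd(a_1,\dots,a_r)=1$ and $g$ is odd. Then $H$ is connected. Indeed, if $d\ge2$ then any two vertices lie in an edge. If $d=1$, then $f_1(K)\ge2^{1-r}$ by \eqref{eq:f} and \eqref{eq:beta}, so every component has more than $n/2$ vertices.

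For every ordering $v_1,\dots,v_r$ of an edge we have $\sum_ia_i\one_{v_i}\in L$. Exchanging two vertices $u,v$ of the edge shows that $(a_i-a_j)(\one_u-\one_v)\in L$ for all $i,j$, and thus $g(\one_u-\one_v)\in L$. By connectivity, $gZ\subseteq L$.

Assume that $Z\not\subseteq L$. Then $Z/(Z\cap L)$ is a nontrivial finite abelian group annihilated by $g$, so it maps onto $\ZZ_p$ for some prime $p\mid g$. Fix $v_0\in V$, and let $\xi(v)\in\ZZ_p$ be the image of $\one_v-\one_{v_0}$. Then $\xi$ is not constant, and $\sum_vx_v\xi(v)=0$ for all $x\in Z\cap L$. For any two edges $e,e'$, some vector of $Z\cap L$ is congruent to $a_1(\one_e-\one_{e'})$ modulo $p$. Since $p\nmid a_1$, all edges have the same label sum $b$, that is, $H\subseteq H(\xi,b)$.

Call a label \emph{common} if it is used at least $d$ times. At most $pd$ vertices have labels that are not common. Suppose that $y$ is the only common label. Since $\delta_1(H)=\Omega(n^{r-1})$, every vertex lies in an edge whose other vertices all have label $y$. Then every label equals $b-(r-1)y$, a contradiction. So there are at least two common labels. Let $Y$ be the label of a vertex chosen uniformly from those with common labels. Any $y_1,\dots,y_d\in\operatorname{supp}Y$ are the labels of some $d$ distinct vertices, and this $d$-set has degree at most
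\[
\PP(y_1+\dots+y_d+Y_1+\dots+Y_\ell=b)\,\frac{n^\ell}{\ell!}+O(n^{\ell-1}).
\]
Hence $\delta_d(H)\le(\beta_{r,d}(p)+o(1))\binom n\ell\le(f_d(K)+o(1))\binom n\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $v\in V(H)$. If $a_1=1$, map the parts of $K$ to the vertices of an edge containing $v$, sending the first part to $v$. If $a_1\ge2$, then $v$ is not solitary, so its link shares a set $S$ with the link of some $u\ne v$. Send one vertex of the first part to $v$, the rest of that part to $u$, and the other parts to the vertices of $S$. This proves (C).

If $v$ is solitary in an $r$-graph $G$, then it is also solitary in the link of any $(d-1)$-set that avoids $v$. This link is an $(\ell+1)$-graph with minimum vertex degree at least $\delta_d(G)$. Hence $c_{r,d}\le c_{\ell+1,1}$. In a graph, every neighbor of a solitary vertex has degree one, so $c_{2,1}=0$. The special vertex in \cite[Construction 2.6]{HZZ} is solitary, which gives $c_{3,1}\ge6-4\sqrt2$. Conversely, by \cite[Lemma 3.7]{HZZ}, in a large $3$-graph with minimum vertex degree at least $(6-4\sqrt2+\gamma)\binom n2$ every vertex lies in a copy of $K_{2,2,2}$ and so is not solitary. Thus $c_{3,1}=6-4\sqrt2$.

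Finally, let $\ell\ge2$ and $c=c_{\ell+1,1}$. Take large $(\ell+1)$-graphs $G$ with a solitary vertex $v$ and $\delta_1(G)\ge(c-o(1))\binom n\ell$. Let $\mathcal S$ be the family of $\ell$-sets contained in an edge of $G-v$. Applying the Kruskal--Katona theorem to the links in $G-v$, we see that every vertex other than $v$ lies in at least $(c^{1-1/\ell}-o(1))\binom n{\ell-1}$ members of $\mathcal S$. So $|\mathcal S|\ge(c^{1-1/\ell}-o(1))\binom n\ell$. Since $\mathcal S$ is disjoint from the link of $v$, we obtain $c+c^{1-1/\ell}\le1$.
\end{proof}

\section{Proof of the Fractional Tiling Lemma}

\subsection{Preparation}

Let $m=\ell+1$. Let $E_1,E_2,\dots$ be independent exponential variables with mean $1$, and put $\Gamma=E_1+\dots+E_m$ and $D=(E_1,\dots,E_m)/\Gamma$. Then $D$ is uniformly distributed on the standard simplex in $\RR^m$ and is independent of $\Gamma$. We use the following theorem, which was conjectured by Gaffke.

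\begin{theorem}[{Vlassis and Thomas \cite[Theorem 1]{VT}}]\label{thm:VT}
For $x\in[0,\infty)^\ell$ let $\mathcal G(x)=\PP(\sum_{i\le\ell}x_iD_i\le1)$. If $X_1,\dots,X_\ell$ are independent and nonnegative with $\EE X_i\le1$, then $\PP(\mathcal G(X_1,\dots,X_\ell)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

Fix $\alpha\in(0,1)$. For a nonconstant vector $x\in\RR^m$, let $Q(x)$ be the unique number with $\PP(x\cdot D\le Q(x))=\alpha$. It lies strictly between $\min_i x_i$ and $\max_i x_i$. Setting $Q(z\one)=z$ makes $Q$ continuous on $\RR^m$. For nonconstant $x$, let
\[
C(x)=(C_1(x),\dots,C_m(x))=\EE[D\mid x\cdot D=Q(x)]
\]
be the centroid of the corresponding section of the simplex. It does not change if $x$ is replaced by $ax+b\one$ with $a>0$. For $1\le i<m$ put
\[
q_i=Q(1^i,0^{m-i})\qquad\text{and}\qquad \kappa_i=C_m(1^i,0^{m-i})=\frac{1-q_i}{m-i}.
\]
The sum $D_1+\dots+D_i$ is distributed as the $i$th smallest of $\ell$ independent uniform points of $[0,1]$. Hence
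\begin{equation}\label{eq:q}
\PP(\Bin(\ell,q_i)\ge i)=\alpha .
\end{equation}

For a finite real sequence $y$, let $\Phi(y)=\PP(\sum_iy_iE_i\le0)$. Thus $\PP(x\cdot D\le c)=\Phi(x-c\one)$. If $y$ has $N\ge2$ nonzero entries, then $\sum_iy_iE_i$ has the density
\[
\varphi_y(z)=\frac1{2\pi}\int_{\RR}e^{\mathrm i tz}\prod_j(1+\mathrm i ty_j)^{-1}\,dt ,
\]
and locally this is a $C^{N-2}$ function of $(y,z)$. We write $\varphi_{y,u}$ for the density that belongs to $y$ with an extra entry $u$, and similarly for several extra entries. With $\partial=d/dz$, the integral gives
\begin{equation}\label{eq:rules}
(1+u\partial)\varphi_{y,u}=\varphi_y\qquad\text{and, if $N\ge3$,}\qquad \frac{\partial\varphi_y}{\partial y_i}=-\partial\varphi_{y,y_i}.
\end{equation}

\begin{proposition}\label{prop:grad}
On the set of vectors with both a positive and a negative entry, $\Phi$ is $C^1$ and $\partial\Phi/\partial y_i=-\varphi_{y,y_i}(0)<0$. On the set of nonconstant vectors, $Q$ is $C^1$ and
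\begin{equation}\label{eq:grad}
\frac{\partial Q}{\partial x_i}=C_i(x)=\frac{\varphi_{y,y_i}(0)}{(m-1)\varphi_y(0)},\qquad\text{where }y=x-Q(x)\one .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde\varphi$ be the density of $\sum_{j\ne i}y_jE_j$. It is bounded and continuous away from $0$, and it is continuous everywhere if $y_i=0$. Conditioning on $E_i$ and differentiating, we obtain
\[
\frac{\partial\Phi}{\partial y_i}=-\int_0^\infty te^{-t}\tilde\varphi(-y_it)\,dt=-\varphi_{y,y_i}(0),
\]
which is continuous in $y$.

Let $c=Q(x)$, and let $\rho$ be the density of $x\cdot D$. Since $\sum_jy_jE_j=\Gamma(x\cdot D-c)$, we have $\varphi_y(0)=\rho(c)\EE[1/\Gamma]=\rho(c)/(m-1)$. Weighting the probability measure by $E_i=\Gamma D_i$ turns $E_i$ into a sum of two independent exponential variables, so the same calculation gives $\varphi_{y,y_i}(0)=\rho(c)C_i(x)$. As $\sum_iC_i(x)=1$, the rest follows from the implicit function theorem applied to $\Phi(x-c\one)=\alpha$.
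\end{proof}

For a function $\varphi$, let $\mathcal H_N(\varphi)=\det(\varphi^{(i+j)}(0))_{0\le i,j<N}$. The next statement is a consequence of total positivity. We include the proof because we need strict inequality.

\begin{proposition}\label{prop:hankel}
Let $N\in\{2,3\}$. If $y$ has at least $N$ positive and at least $N$ negative entries, then $\mathcal H_N(\varphi_y)<0$.
\end{proposition}

\begin{proof}
Let $\varphi_+$ and $\varphi_-$ be the densities of $\sum_{y_i>0}y_iE_i$ and $\sum_{y_i<0}|y_i|E_i$. Each has $N-1$ weak derivatives in $L^2(\RR)$ and is analytic on $(0,\infty)$. For $0\le i,j<N$ we have
\[
\varphi_y^{(i+j)}(0)=(-1)^j\int_0^\infty\varphi_+^{(i)}(t)\,\varphi_-^{(j)}(t)\,dt .
\]
Since $(-1)^{\binom N2}=-1$, the integral form of the Cauchy--Binet formula gives
\[
\mathcal H_N(\varphi_y)=-\int_{0<t_1<\dots<t_N}W_+(t)W_-(t)\,dt,\qquad W_\pm(t)=\det\big(\varphi_\pm^{(i-1)}(t_j)\big)_{1\le i,j\le N}.
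\]
A convolution of exponential densities is a P\'olya frequency function \cite[Chapter 7]{Karlin}. That is, $\det(\varphi_\pm(t_j-z_i))\ge0$ whenever $t_1<\dots<t_N$ and $z_1<\dots<z_N$. Dividing by the Vandermonde determinant of the $z_i$ and letting all $z_i\to0$, we get $(-1)^{\binom N2}W_\pm\ge0$. Thus $W_+W_-\ge0$ on the domain of integration.

If $R$ is a nonzero polynomial of degree less than $N$, then $R(\partial)\varphi_\pm$ is a function supported on $[0,\infty)$ with nonzero Fourier transform. So $\varphi_\pm,\dots,\varphi_\pm^{(N-1)}$ are linearly independent on $(0,\infty)$, and $W_\pm$ is not identically zero. Being analytic, $W_\pm$ is nonzero almost everywhere. Hence the integral is positive.
\end{proof}

\subsection{Sections with one intermediate coefficient}

\begin{lemma}\label{lem:edge}
Let $i,h\ge1$ with $i+h+1=m$. Then $C_m(1^i,s,0^h)\le\max\{\kappa_i,\kappa_{i+1}\}$ for all $s\in(0,1)$.
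\end{lemma}

In this subsection we write $Q(s)$, $T(s)$ and $B(s)$ for the values of $Q$, $C_{i+1}$ and $C_m$ at $(1^i,s,0^h)$. These functions are continuous on $[0,1]$. By \eqref{eq:grad}, and because the centroid lies in the section,
\begin{equation}\label{eq:TB}
Q'=T\qquad\text{and}\qquad 1-Q=(1-s)T+hB .
\end{equation}

\begin{claim}\label{clm:concave}
Let $s\in(0,1)$ with $Q(s)\ne s$. If $T(s)\le B(s)$, then $Q''(s)<0$.
\end{claim}

\begin{proof}
Put $\lambda=s/Q$ and $\mu=(1-s)/(1-Q)$, so that $\lambda\ne\mu$. The triple $(\sum_{j\le i}D_j,\,D_{i+1},\,\sum_{j>i+1}D_j)$ has the Dirichlet distribution with parameters $(i,1,h)$. On the section it has the form $(Q-sa,\,a,\,1-Q-(1-s)a)$. So the conditional density of $D_{i+1}$ is proportional to
\[
p(a)=(1-\lambda a)^{i-1}(1-\mu a)^{h-1},\qquad 0\le a\le1/\max\{\lambda,\mu\}.
\]
We set $p(a)=0$ for larger $a$. Regard $M_\nu=\int_0^\infty a^\nu p(a)\,da$ as a function of two independent positive variables $\lambda\ne\mu$. It is smooth and homogeneous of degree $-(\nu+1)$. Define
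\[
w_\nu=-\frac{\lambda\,\partial_\lambda\log M_\nu}{\nu+1}\quad(\nu\ge0),\qquad
u_\nu=\frac{\nu M_{\nu-1}}{M_\nu},\quad v_\nu=\lambda\,\partial_\lambda\log u_\nu=(\nu+1)w_\nu-\nu w_{\nu-1}\quad(\nu\ge1).
\]
By homogeneity, replacing $\lambda\partial_\lambda$ with $\mu\partial_\mu$ turns $w_\nu$ into $1-w_\nu$ and $v_\nu$ into $1-v_\nu$. Increasing $\lambda$ or $\mu$ multiplies $p$ by a nonincreasing function with values in $[0,1]$. This increases neither $M_\nu$ nor $M_\nu/M_{\nu-1}$, so $w_\nu,v_\nu\in[0,1]$.

Write $u=u_1=1/T$. As functions of $s$, the parameters satisfy $\lambda'/\lambda=(1-\lambda T)/s$ and $\mu'/\mu=-(1-\mu T)/(1-s)$. Therefore
\[
Q''=T'=-T^2\left(\frac{v_1(u-\lambda)}{s}-\frac{(1-v_1)(u-\mu)}{1-s}\right).
\]
By \eqref{eq:TB}, the assumption $T\le B$ says that $h\mu\le(1-s)(u-\mu)$. Put $z=u-(h+1)\mu$. Then $z\ge s(u-\mu)>0$ and $s/(1-s)\le z/(h\mu)$. So it suffices to show, for all positive $\lambda\ne\mu$ with $z>0$, that
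\[
\Delta:=h\mu v_1(u-\lambda)-(1-v_1)(u-\mu)z>0 .
\]
This statement is homogeneous in $(\lambda,\mu)$. From now on we take $\mu=1$, so that $z+h=u-1$.

For $\nu\ge1$ we have $-\partial_\lambda M_{\nu-1}=(i-1)M_\nu-\lambda\partial_\lambda M_\nu$. Indeed, if $i\ge2$, then both sides equal $(i-1)\int a^\nu p(a)(1-\lambda a)^{-1}da$. If $i=1$, then both sides equal $\lambda^{-\nu-1}p(1/\lambda)$ when $\lambda>\mu$, and both vanish when $\lambda<\mu$. This identity and its analogue for $\mu$ give
\begin{equation}\label{eq:rec}
w_{\nu-1}u_\nu=\lambda\big(i-1+(\nu+1)w_\nu\big),\qquad(1-w_{\nu-1})u_\nu=h+\nu-(\nu+1)w_\nu .
\end{equation}
Adding the two equations and taking differences in $\nu$, we get
\begin{equation}\label{eq:step}
u_{\nu+1}-u_\nu=\lambda v_{\nu+1}+1-v_{\nu+1}\le\max\{\lambda,1\}.
\end{equation}

Put $w=w_1$, $v=v_2=3w_2-2w$, $U=u_2-2$ and $\theta=w+(1-w)\lambda$. The cases $\nu=1,2$ of \eqref{eq:rec} give
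\[
w_0u=z+2w,\qquad z=wU-\lambda v,\qquad h=(1-w)U+v .
\]
In particular $wU>0$, so $w>0$ and $U>0$. They also give
\[
z+h\lambda=\theta U,\qquad w(u-1)-z=\theta v,\qquad uv_1=z+2\theta v=w(u-1)+\theta v .
\]
Using these relations,
\begin{align*}
\Delta&=v_1\big(u(u-1)-\theta U\big)-z(u-1)=\theta\big(2v(u-1)-v_1U\big)\\
&=\frac\theta u\Big(2vu(u-1)-w(u-1)U-v(z+h\lambda)\Big).
\end{align*}
Since $z+h\lambda=u-1+h(\lambda-1)$, the inequality $\Delta>0$ is equivalent to
\begin{equation}\label{eq:goal}
v\left(2u-1-\frac{h(\lambda-1)}{u-1}\right)>wU .
\end{equation}

\smallskip
\noindent\textbf{Case 1: $\lambda>1$.}
Let $\pi=-dp$, a positive measure on $(0,1/\lambda]$ that has an atom at $1/\lambda$ if $i=1$. Then
\[
(\nu+1)M_\nu=\int a^{\nu+1}\,d\pi\qquad\text{and}\qquad-\lambda\partial_\lambda M_\nu=\int a^{\nu+1}\zeta(a)\,d\pi,
\]
where $\zeta$ is the indicator function of $\{1/\lambda\}$ if $i=1$, and otherwise
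\[
\zeta(a)=\frac{(i-1)\lambda(1-a)}{(i-1)\lambda(1-a)+(h-1)(1-\lambda a)} .
\]
So $w_\nu$ is the mean of $\zeta$ under the probability measure proportional to $a^{\nu+1}d\pi$. Since $\lambda>1$, the function $\zeta$ is nondecreasing. Chebyshev's association inequality gives $w_2\ge w_1$, and so $v\ge w$.

As $p$ is nonincreasing and supported on $[0,1/\lambda]$, we have $u\ge2\lambda$. Also $h<u-1$. Hence the left side of \eqref{eq:goal} exceeds $w(2u-\lambda)\ge w(u+\lambda)$. By \eqref{eq:step}, this is larger than $wU$.

\smallskip
\noindent\textbf{Case 2: $\lambda<1$ and $h\ge2$.}
By \eqref{eq:rec} we have $w_2u_3=wu_2+\lambda v_3\ge wu_2$, and by \eqref{eq:step} we have $u_3\le u_2+1$. Hence
\[
v=3w_2-2w\ge\frac{3wu_2}{u_2+1}-2w=\frac{wU}{u_2+1}>0 .
\]
Since $u>h+1\ge3$, \eqref{eq:step} also gives $u_2+1\le u+2<2u-1$. This proves \eqref{eq:goal}.

\smallskip
\noindent\textbf{Case 3: $\lambda<1$ and $h=1$.}
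Here $p(a)=(1-\lambda a)^J$ on $[0,1]$, where $J=i-1$. We have $J\ge1$, because $J=0$ would give $u=2$ and $z=0$. At $\mu=1$ we have $-\partial_\mu M_\nu=p(1)$ for all $\nu$, so
\[
(1-w_0)M_0=p(1)\qquad\text{and}\qquad(1-v_1)M_0=p(1)(u-1).
\]
Moreover, $\lambda(J+w_0)M_0=-\int_0^1p'(a)\,da=1-p(1)$. Together with \eqref{eq:rec} for $\nu=1$, this gives
\[
u-\lambda v_1-(1-v_1)=\lambda(J+w_0)+1-w_0=1/M_0 .
\]
Since $z=u-2$, it follows that
\[
\Delta=u-\lambda v_1-(1-v_1)-(1-v_1)(u-1)^2=\frac{1-p(1)(u-1)^3}{M_0}.
\]

Let $t=1/(1-\lambda)>1$ and $R(t)=\sum_{\nu=0}^J(\nu+1)t^\nu$. Then $p(a)=t^{-J}(t(1-a)+a)^J$. Expanding and integrating term by term, we find
\[
p(1)=t^{-J},\qquad u-1=\frac{\int_0^1(1-a)p(a)\,da}{\int_0^1ap(a)\,da}=\frac{R(t)}{t^JR(1/t)} .
\]
So we must show that $\Psi(t):=t^{4J/3}R(1/t)-R(t)$ is positive for $t>1$. The function $x\mapsto4Jx/3+\log R(e^{-x})-\log R(e^x)$ is odd, and its derivative at $0$ vanishes because $R'(1)/R(1)=2J/3$. Hence $\Psi$ has a zero of order at least three at $t=1$. On the other hand,
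\[
(t-1)^2\Psi(t)=t^{J/3}\big(t^{J+2}-(J+2)t+J+1\big)-(J+1)t^{J+2}+(J+2)t^{J+1}-1
\]
is a linear combination of at most six real powers of $t$. By Descartes' rule of signs it has at most five positive zeros, counted with multiplicity, and all five are at $t=1$. It is positive for large $t$, so it is positive for all $t>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Since $Q'=T<1$, at most one $s$ satisfies $Q(s)=s$. Away from that point, \eqref{eq:TB} gives $T'=Q''$ and $hB'=-(1-s)Q''$. By Claim~\ref{clm:concave} and continuity, $T$ decreases and $B$ increases on every interval on which $B>T$.

Fix $s_0\in(0,1)$. If $B(s_0)>T(s_0)$, it follows that $B>T$ on all of $[s_0,1]$, and that $B(s_0)\le B(1)=\kappa_{i+1}$.

If $B(s_0)\le T(s_0)$, the same observation shows that $B\le T$ on $(0,s_0]$. Let $A(s)=(1-Q(s))/(h+1-s)$. By \eqref{eq:TB}, $A$ is a weighted average of $T$ and $B$, and $A'=h(B-T)/(h+1-s)^2\le0$ on $(0,s_0]$. Hence $B(s_0)\le A(s_0)\le A(0)=\kappa_i$.
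\end{proof}

\subsection{Centroids and caps}

\begin{lemma}\label{lem:centroid}
Let $1\le j<m$, and let $x\in\RR^m$ be nonconstant with $x_{j+1}=\dots=x_m=\min_ix_i$. Then $C_m(x)\le\max\{\kappa_1,\dots,\kappa_j\}$.
\end{lemma}

\begin{proof}
After an affine change we may assume that $Q(x)=0$ and $x_m=-1$. Then $x$ belongs to
\[
\mathcal Y=\{y\in[-1,\infty)^m: y_{j+1}=\dots=y_m=-1,\ \Phi(y)=\alpha\}.
\]
Every $y\in\mathcal Y$ has a positive entry, since $\alpha<1$, and satisfies $Q(y)=0$. The set $\mathcal Y$ is closed. It is also bounded, because $\alpha\le\PP((\max_iy_i)E_1\le E_2+\dots+E_m)$ for $y\in\mathcal Y$. Choose $y\in\mathcal Y$ that maximizes $C_m$, with $y_1\ge\dots\ge y_m$. It suffices to bound $C_m(y)$.

\smallskip
\noindent\textbf{Case 1: $y_1$ is the only positive entry.}
Then $\varphi_y(z)=\varphi_y(0)e^{-z/y_1}$ for $z\ge0$. Since $\varphi_{y,-1}(0)=\int_0^\infty\varphi_y(z)e^{-z}dz$, \eqref{eq:grad} gives $(m-1)C_m(y)=y_1/(1+y_1)$. Moreover,
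\[
(1-q_1)^{m-1}=1-\alpha=\prod_{i=2}^m\frac{y_1}{y_1+|y_i|}\ge\left(\frac{y_1}{1+y_1}\right)^{m-1}.
\]
So $C_m(y)\le\kappa_1$.

\smallskip
\noindent\textbf{Case 2: $y_m$ is the only negative entry.}
Then $j=m-1$, $\alpha=\prod_{i<m}(1+y_i)^{-1}$, and $\varphi_y(z)=\alpha e^z$ for $z\le0$. Thus $\varphi_{y,y_i}(0)=\alpha/(1+y_i)$ for $i<m$. By \eqref{eq:grad} and the AM--GM inequality,
\[
1-C_m(y)=\frac1{m-1}\sum_{i<m}\frac1{1+y_i}\ge\alpha^{1/(m-1)}=q_{m-1}.
\]
So $C_m(y)\le\kappa_{m-1}$.

\smallskip
\noindent\textbf{Case 3: $y$ has at least two positive and at least two negative entries.}
We claim that at most one entry of $y$ lies in the open interval $(-1,y_1)$. Given this, an affine change turns $y$ into $(1^i,0^{m-i})$ with $i\le j$, or into $(1^i,s,0^{m-i-1})$ with $i+1\le j$ and $0<s<1$. The desired bound then follows from the definition of $\kappa_i$ or from Lemma~\ref{lem:edge}.

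Suppose instead that $u=y_a$ and $v=y_b$ lie in $(-1,y_1)$, where $a\ne b$. Put $\rho=(m-1)C_m(y)$. By \eqref{eq:grad}, the function $G(y')=\varphi_{y',-1}(0)-\rho\varphi_{y'}(0)$ is at most $0$ on $\mathcal Y$ and vanishes at $y$. As $y$ has at least four nonzero entries, $G$ and $\Phi$ are $C^2$ near $y$. Locally, the only constraint on the coordinates $1,a,b$ is $\Phi=\alpha$, and $\partial\Phi/\partial y_1\ne0$. So there is a Lagrange multiplier $\eta$ such that $\mathcal L=G-\eta\Phi$ is stationary at $y$ in these three coordinates. The second derivative of $\mathcal L$ is nonpositive in every direction that is supported on these coordinates and tangent to the constraint.

By \eqref{eq:rules} and Proposition~\ref{prop:grad}, for $y'$ near $y$ we have
\begin{equation}\label{eq:lagr}
\frac{\partial\mathcal L}{\partial y_i}(y')=\big(P(\partial)\varphi_{y',-1,y'_i}\big)(0),\qquad\text{where }P(X)=-1+(\eta+1)(1-X)+\rho X(1-X).
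\end{equation}
Let $\chi=\varphi_{y,-1,y_1,u,v}$. Its defining sequence has at least three positive and three negative entries, so $\chi\in C^4$. For a polynomial $R$ of degree at most four, write $\langle R\rangle=(R(\partial)\chi)(0)$. Stationarity in the coordinates $1$ and $a$ says that
\[
\langle P\cdot(1+uX)(1+vX)\rangle=\langle P\cdot(1+y_1X)(1+vX)\rangle=0 .
\]
Since $u\ne y_1$, this gives
\begin{equation}\label{eq:orth}
\langle P\cdot(1+vX)\rangle=\langle P\cdot X(1+vX)\rangle=0 .
\end{equation}
Put $\omega=\langle P\cdot X^2\rangle$. Then $\langle P\cdot X\rangle=-v\omega$ and $\langle P\rangle=v^2\omega$.

We first show that $\omega\ge0$. If $u\ne v$, then stationarity in the coordinate $b$ gives
\[
0=\langle P\cdot(1+y_1X)(1+uX)\rangle=(y_1-v)(u-v)\omega,
\]
so $\omega=0$. If $u=v$, let $y(\varepsilon)$ be obtained from $y$ by replacing $(y_a,y_b)$ with $(u+\varepsilon,u-\varepsilon)$. By symmetry, this line is tangent to the constraint at $\varepsilon=0$. By \eqref{eq:lagr} and \eqref{eq:rules},
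\[
\frac{d}{d\varepsilon}\mathcal L(y(\varepsilon))=-2\varepsilon\big(\partial P(\partial)\varphi_{y(\varepsilon),-1,u+\varepsilon,u-\varepsilon}\big)(0).
\]
So the second derivative at $\varepsilon=0$ equals $-2\langle P\cdot X(1+y_1X)\rangle=-2(y_1-u)\omega$. It is nonpositive, and again $\omega\ge0$.

Now consider the $3\times3$ matrix $\mathcal M$ with entries $\langle R\cdot R'\rangle$, where $R$ runs through $(P,\,1-X,\,X(1-X))$ and $R'$ runs through $(X^2,\,1+vX,\,X(1+vX))$. With respect to the basis $(1,X,X^2)$, these two triples have determinants $-1$ and $1$. Hence $\det\mathcal M=-\mathcal H_3(\chi)>0$ by Proposition~\ref{prop:hankel}. On the other hand, the first row of $\mathcal M$ is $(\omega,0,0)$ by \eqref{eq:orth}, and $(1-\partial)(1+v\partial)\chi=\varphi_{y,y_1,u}$. So $\det\mathcal M=\omega\,\mathcal H_2(\varphi_{y,y_1,u})\le0$, again by Proposition~\ref{prop:hankel}. This contradiction proves the claim.
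\end{proof}

Integrating Lemma~\ref{lem:centroid} gives the bound on caps.

\begin{lemma}\label{lem:cap}
Let $\tau=(\tau_1,\dots,\tau_m)$ and $\sigma_1,\dots,\sigma_\ell$ be as in Theorem~\ref{thm:tail}, and let $\alpha=\max_{j\le\ell}\PP(\Bin(\ell,\sigma_j)\ge j)$. If $x_1\ge\dots\ge x_m$ and $x_1>x_m$, then $\PP(x\cdot D\le x\cdot\tau)\le\alpha$.
\end{lemma}

\begin{proof}
We have $0<\alpha<1$, and we define $Q$, $C$, $q_i$ and $\kappa_i$ with this $\alpha$. By \eqref{eq:q}, $q_i\ge\sigma_i$ for all $i<m$. The number $(1-\sigma_i)/(m-i)$ is the average of $\tau_{i+1},\dots,\tau_m$, so it is nondecreasing in $i$. Therefore $\kappa_i\le(1-\sigma_j)/(m-j)$ whenever $i\le j<m$.

For $z\in[x_m,x_1]$, let $x^z$ be the vector with entries $\max\{x_i,z\}$. If $x_{j+1}<z<x_j$, then \eqref{eq:grad} and Lemma~\ref{lem:centroid} give
\[
\frac d{dz}Q(x^z)=(m-j)\,C_m(x^z)\le1-\sigma_j .
\]
The function $Q(x^z)$ is continuous in $z$. It equals $Q(x)$ at $z=x_m$ and $x_1$ at $z=x_1$. Hence
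\[
x_1-Q(x)\le\sum_{j=1}^{m-1}(1-\sigma_j)(x_j-x_{j+1})=x_1-x\cdot\tau .
\]
So $x\cdot\tau\le Q(x)$, as required.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:tail} and Lemma \ref{lem:frac}}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\alpha$ be as in Lemma~\ref{lem:cap}. Suppose that $x_1\ge\dots\ge x_\ell\ge0$ and $\sum_{i\le\ell}\tau_ix_i\ge1$. Then $x=(x_1,\dots,x_\ell,0)$ is nonconstant, and Lemma~\ref{lem:cap} gives
\[
\mathcal G(x_1,\dots,x_\ell)=\PP(x\cdot D\le1)\le\PP(x\cdot D\le x\cdot\tau)\le\alpha .
\]
Since $\mathcal G$ is symmetric, the event $\sum_i\tau_iX_{(i)}\ge1$ implies $\mathcal G(X_1,\dots,X_\ell)\le\alpha$. By Theorem~\ref{thm:VT}, its probability is at most $\alpha$.
\end{proof}

The last step adapts the argument for fractional matchings in \cite{AFHRRS,MS}.

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Suppose that (S) fails, and let $V=V(H)$. By Farkas' lemma there is a weight function $w:V\to\RR$ such that $\sum_vw(v)<0$ and $w\cdot\bfi_\psi\ge0$ for every homomorphism $\psi$. In particular,
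\begin{equation}\label{eq:dual}
\sum_{i=1}^ra_iw(v_i)\ge0\qquad\text{for every ordering $v_1,\dots,v_r$ of an edge of $H$.}
\end{equation}
Let $S$ consist of $d$ vertices of smallest weight. Their average weight is negative, and we scale $w$ so that this average is $-1$. Put $X(v)=0$ for $v\in S$ and $X(v)=w(v)+1$ for $v\notin S$. Then $X\ge0$ and $\sum_vX(v)=\sum_v(w(v)+1)<n$.

Consider an edge containing $S$, and order it as $v_1,\dots,v_r$ by nonincreasing weight, with $S$ last. The $a_i$ are nondecreasing, so Chebyshev's sum inequality gives $\sum_{i>\ell}a_iw(v_i)\le-\sum_{i>\ell}a_i$. Together with \eqref{eq:dual}, this yields
\begin{equation}\label{eq:heavy}
\sum_{i=1}^\ell a_iX(v_i)\ge k .
\end{equation}

Let $\tau_i=a_i/k$ for $i\le\ell$, and let $\tau_{\ell+1}=(a_{\ell+1}+\dots+a_r)/k$. These numbers are nondecreasing and have sum $1$. Choose $\ell$ vertices of $V$ independently and uniformly at random, and let $X_1,\dots,X_\ell$ be their values under $X$. With probability at least $\ell!\,\delta_d(H)/n^\ell$, the chosen vertices form an edge together with $S$. In that case $\sum_i\tau_iX_{(i)}\ge1$ by \eqref{eq:heavy}. Theorem~\ref{thm:tail} now gives $\ell!\,\delta_d(H)/n^\ell\le s_d(K)$, a contradiction.
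\end{proof}

\section{Concluding Remarks}

To make Theorem~\ref{thm:main} explicit for every $K$, it remains to evaluate $c_{r,d}$ for $r\ge4$ and $d\le r-2$. This is a problem about shadows under a minimum degree condition, and it no longer involves $K$. Our upper bound cannot be replaced by an absolute constant smaller than $1/2$. To see this, split all vertices except one vertex $v$ into $2t$ nearly equal classes, arranged in $t$ pairs. Say that a set \emph{clashes} if it meets both classes of some pair. Let the link of $v$ consist of the clashing $(r-1)$-sets, and let the edges avoiding $v$ be the $r$-sets that do not clash. Then $v$ is solitary. If $r\to\infty$ and $t\sim r^2/(4\ln2)$, then by Poisson approximation a random set of $r$ or $r-1$ vertices clashes with probability tending to $1/2$. Hence $c_{r,1}\to1/2$.

\smallskip
In the proof of Theorem~\ref{thm:tail}, the monotonicity of the weights was used only to ensure that $(1-\sigma_j)/(\ell+1-j)$ is nondecreasing for $1\le j\le\ell$. So the theorem holds for all positive weights with sum $1$ that have this property. This may be of use in statistics, since for $\sigma_j=q_j$ the sum $\sum_i\tau_iX_{(i)}$ is a form of the Stringer bound from auditing (see \cite{Bickel}).

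\smallskip
Finally, if $F$ is a spanning subgraph of $K$, then $t_d(n,F)\le t_d(n,K)$. So Theorem~\ref{thm:main} gives an upper bound for every $r$-partite $r$-graph and every $d$. An example in \cite[Section 5]{HZZ} shows that this bound need not be tight when $F$ is not complete.

\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{Bickel} P. J. Bickel, Inference and auditing: the Stringer bound, \emph{Internat. Statist. Rev.} 60 (1992), 197--209.

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

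\bibitem{FZ} Z. F\"uredi and Y. Zhao, Shadows of 3-uniform hypergraphs under a minimum degree condition, \emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem{GHZ} W. Gao, J. Han and Y. Zhao, Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles, \emph{Combin. Probab. Comput.} 28 (2019).

\bibitem{HZZ} J. Han, C. Zang and Y. Zhao, Minimum vertex degree thresholds for tiling complete 3-partite 3-graphs, \emph{J. Combin. Theory Ser. A} 149 (2017), 115--147; arXiv:1503.08730.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{KO} D. K\"uhn and D. Osthus, The minimum degree threshold for perfect graph packings, \emph{Combinatorica} 29 (2009), 65--107.

\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.

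\bibitem{Ling} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{My} R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 138 (2016), 60--132.

\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{RSY} Y. Rinott, M. Scarsini and Y. Yu, A Colonel Blotto gladiator game, \emph{Math. Oper. Res.} 37 (2012), 574--590.

\bibitem{SB} G. J. Sz\'ekely and N. K. Bakirov, Extremal probabilities for Gaussian quadratic forms, \emph{Probab. Theory Related Fields} 126 (2003), 184--202.

\bibitem{VT} N. Vlassis and P. S. Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.

\end{thebibliography}

\end{document}
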